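\documentclass[12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GamU}{\Gamma\mathrm{U}(3,2)}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\trdeg}{trdeg}

\newtheorem{pro}{Proposition}[section]
\newtheorem{teo}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
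\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]

\begin{document}

\title[Solvable length on smooth and singular germs]
{The solvable length of groups of automorphisms of smooth and singular germs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC class. Primary: 37F75, 20F16; Secondary: 14B05, 14E07, 32H50}
\maketitle

\section*{Abstract}
We study the derived length of solvable groups of automorphisms of an $n$-dimensional germ.
On every klt singularity it is at most $2n+1$, and at most $2n$ unless the linear part of the
group maps onto $S_4$. On weighted homogeneous klt germs we find the exact maximum for each
finite linear part. For formal diffeomorphisms over a field of characteristic $0$ the maximum is
$2n+1$ if $n\geq 2$ and $-1$ is a sum of two squares, and $2n$ otherwise. It is $2n$ for real
analytic germs. We also obtain a sharp bound on arbitrary normal singularities.

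\section{Introduction}
The derived length $\ell(G)$ of a solvable linear group $G$ is bounded in terms of its degree,
and Newman found the best bound \cite{Newman}. Let $\psi(n)$ be the corresponding bound for the
group $\mathrm{Diff}(\C^n,0)$ of germs of biholomorphisms. Martelo and Rib\'on proved that
$\psi(n)$ is finite, and obtained the sharp bounds $2n$ for connected groups and $2n-1$ for
unipotent groups \cite{MR}. Rib\'on then proved that $\psi(n)=2n+1$ for $2\leq n\leq 5$, and that
\[ 2n+1\leq\psi(n)\leq 2n-4+\sigma(n) \qquad (n\geq 3), \]
where $\sigma(n)$ is Newman's bound for completely reducible groups
\cite[Main Theorem and Remark 7.1]{Ribon}. In this paper we treat all dimensions, allow the
ambient space to be singular, explain when the value $2n$ can be exceeded, and solve the problem
over every field of characteristic $0$.

Let $(X,x)$ be a normal complex germ of dimension $n\geq 1$, and let $(A,\m)$ be its completed
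local ring. The group $\Aut(A)$ of $\C$-algebra automorphisms is the group of formal
automorphisms of the germ; it contains the germs of biholomorphisms. The {\it linear part}
$j^1G$ of a subgroup $G$ is its image in $\GL(\m/\m^2)$. We denote by $\psi(X,x)$ the supremum of
the derived lengths of the solvable subgroups of $\Aut(A)$.

We say that the germ is {\it klt} if $X$ is an algebraic variety and $(X,\Delta)$ is Kawamata log
terminal near $x$ for some effective ${\mathbb Q}$-divisor $\Delta$. Smooth points, quotient, toric
and canonical singularities are klt. The germ is {\it weighted homogeneous} if $A$ is the completion
of a finitely generated graded algebra $S=\bigoplus_{d\geq0}S_d$ with $S_0=\C$. Finally, a
representation in $\GL(2,\C)$ is {\it octahedral} if its image in $\PGL(2,\C)$ is isomorphic to
$S_4$. Equivalently, its image is solvable of derived length $4$.

\begin{main}
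Let $(X,x)$ be a klt germ of dimension $n\geq1$.
\begin{enumerate}
\item Every solvable subgroup $G$ of $\Aut(A)$ satisfies $\ell(G)\leq 2n+1$. If equality holds,
then $n\geq2$ and $j^1G$ has a quotient isomorphic to $S_4$.
\item Suppose that the germ is weighted homogeneous, and let $F\subset\Aut(A)$ be a finite solvable
group. The largest derived length of a solvable subgroup $G$ with $j^1G=j^1F$ is
\[ \begin{cases}
2n-1 & \text{if $F$ is trivial,}\\
2n+1 & \text{if $F$ has an octahedral representation,}\\
2n & \text{otherwise.}
\end{cases} \]
Moreover $\psi(X,x)=2n+1$ if some such $F$ has an octahedral representation, and $\psi(X,x)=2n$ if
none has.
\end{enumerate}
\end{main}

For $X=\C^n$ and $F$ linear the maxima are attained by convergent groups, so $\psi(n)=2n+1$ for
all $n\geq2$. The octahedral group makes the answer depend on the ground field.

\begin{teo}
\label{teo:fields}
Let $k$ be a field of characteristic $0$ and $n\geq1$. The largest derived length of a solvable
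subgroup of $\Aut_k k[[x_1,\dots,x_n]]$ is $2n+1$ if $n\geq2$ and $-1$ is a sum of two squares in $k$.
It is $2n$ in all other cases. For germs of real analytic diffeomorphisms of $({\mathbb R}^n,0)$ it
is also $2n$.
\end{teo}

An analytic diffeomorphism of a connected manifold is determined by its germ at a point. Hence we
get the following improvement of \cite[Corollary 1.1]{Ribon}, where the bound is $2n+1$ for
$2\leq n\leq5$.

\begin{cor}
A solvable group of real analytic diffeomorphisms of a connected $n$-manifold with a global fixed
point has derived length at most $2n$.
\end{cor}

On general singularities there is no bound in terms of $n$ alone. An automorphism is
{\it unipotent} if its linear part is. The unipotent elements of a solvable group $G$ form a normal
subgroup $G_u$, and $G/G_u$ depends only on $j^1G$.

\begin{teo}
\label{teo:normal}
Let $(X,x)$ be any normal germ of dimension $n\geq2$, let $G\subset\Aut(A)$ be solvable, and put
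$d=\ell(G/G_u)$. Then
\[ \ell(G)\leq\max(2n,\ 2n+d-3). \]
For all $n\geq2$ and $d\geq1$ equality is attained on some germ.
\end{teo}

\subsection{The unipotent part}
Following \cite{MR,Ribon}, we pass to the pro-algebraic closure of $G$ and let it act on the Lie
algebra of its unipotent part $U$ and on fields of first integrals. In section \ref{sec:fund} we
reduce to a group $F\ltimes U$ with $F$ finite. In section \ref{sec:unip} we build a chain of
invariant ideals, of the kind used for Lie algebras in \cite{MR} and by Makedonskyi and Petravchuk
\cite{MP}. Once the group acts trivially on the first integrals, a step of rank $r$ in the chain costs
at most $2r$ terms of the derived series. This gives the bound in Theorem \ref{teo:normal}.

\subsection{The finite part}
It remains to control the action of $F$ on first integrals. In \cite{Ribon} this is done in
codimension one. On a klt germ, $F$ fixes a valuation with rationally connected residue field.
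Taking initial forms, we obtain in every codimension an action on a cone over a rationally
connected variety. Section \ref{sec:finite} bounds the derived length of such actions. It relies on
the Chern number method of Haution \cite{Haution1} and Koll\'ar and Zhuang \cite{KZ}, on a theorem of
Furter and Hed\'en for surfaces \cite{FH}, and on Prokhorov's work on Fano threefolds
\cite{Prokhorov}. The remaining upper bounds are proved in section \ref{sec:upper}. The examples in
section \ref{sec:examples} adapt those of \cite[section 8]{Ribon}.

\subsection{Remarks}
We do not compute $\psi(X,x)$ exactly for klt germs that are not weighted homogeneous, nor the
maximum for a prescribed infinite linear part. In those cases we only prove upper bounds.

\section{Fundamental constructions}
\label{sec:fund}
In sections \ref{sec:fund} and \ref{sec:unip} the germ is only assumed to be normal, unless stated
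otherwise. We denote by $K$ the field of fractions of $A$.

\subsection{The pro-algebraic closure}
We recall a construction of \cite{MR,Ribon}, which makes no use of smoothness. Let
$G\subset\Aut(A)$ be solvable. Write $j^k$ for the action on $A/\m^{k+1}$, and let $G_k$ be the Zariski
closure of $j^kG$. The maps $G_{k+1}\to G_k$ are surjective with unipotent kernels. The group
$\overline G=\varprojlim G_k\subset\Aut(A)$ satisfies $\ell(\overline G)=\ell(G)$.

The unipotent elements of $G_k$ form its unipotent radical. Hence those of $\overline G$ form a normal
subgroup $U$, and $R=\overline G/U$ is the quotient of any $G_k$ by its unipotent radical. The identity
component $R^0$ is a torus. Since $G/G_u$ is dense in $R$, we have $\ell(R)=\ell(G/G_u)$. The set
$\fu=\log U$ is a solvable Lie algebra of derivations of $A$, which act nilpotently on each
$A/\m^{k+1}$. If $\fb$ is an ideal of $\fu$ that is closed in the $\m$-adic topology, then $\exp\fb$ is a
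normal subgroup of $U$, and $\exp Y\equiv\exp Z$ modulo $\exp\fb$ whenever $Y-Z\in\fb$. These facts
are checked in each $G_k$.

\begin{lem}
\label{lem:finite}
There is a finite subgroup $F\subset\overline G$ such that $G_F=F\ltimes U$ has the same derived length
as $G$. The map $F\to R$ is injective, and $F\simeq j^1G$ if $j^1G$ is finite.
\end{lem}
\begin{proof}
Write $R=R^0R_1$ with $R_1$ finite \cite[Lemme 5.11]{BS}. Let $R_j$ be generated by $R_1$ and the
$j!$-torsion of $R^0$. These finite groups increase and have dense union. Choose $k$ with
$\ell(G_k)=\ell(G)$. The preimages of the $R_j$ in $G_k$ have dense union, so one of them has derived
length $\ell(G)$. The same holds for the preimage of that $R_j$ in $\overline G$. This extension of $R_j$
by $U$ splits, because $U$ is a limit of successive extensions of complex vector spaces, on which
finite groups have no higher cohomology. If $j^1G$ is finite, then $R_j=R=j^1G$.
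\end{proof}

\subsection{Vector fields and first integrals}
Fix a Noether normalization $\C[[x_1,\dots,x_n]]\subset A$. The derivations $\partial/\partial x_i$
extend uniquely to $K$ and span an $n$-dimensional $K$-vector space ${\mathcal D}$. A $\C$-derivation
$\delta$ that is continuous on $\C[[x_1,\dots,x_n]]$ equals $\sum\delta(x_i)\partial/\partial x_i$ on $K$.
In particular $\fu\subset{\mathcal D}$. The {\it first integrals} of a subset of ${\mathcal D}$ are the
elements of $K$ that it annihilates.

By a {\it valuation} we mean a discrete valuation $\nu$ of $K$ that is non-negative on $A$ and positive
on $\m$. The normalized blow-up of $\m$ provides one. For a field $\C\subset M\subset K$ we denote its
residue field by $M_\nu$. The associated graded ring $\gr M$ is $M_\nu$ if $\nu$ is trivial on $M$, and
$M_\nu[t,t^{-1}]$ otherwise.

\begin{lem}
\label{lem:trdeg}
Let $M$ be the field of first integrals of a set of derivations of $A$ whose span has codimension $c$
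in ${\mathcal D}$.
\begin{enumerate}
\item For every valuation $\nu$ we have $\trdeg_\C M_\nu\leq c$. The inequality is strict if $\nu$ is
non-trivial on $M$. In particular $M=\C$ if $c=0$.
\item If $c=1$ and $M\cap\m\neq0$, every finite subgroup of $\Aut(A)$ that preserves $M$ acts on it
through a cyclic group.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Identify the completion of $K$ with $K_\nu((t))$ as a $\C$-algebra. Suppose that
$f_1,\dots,f_s\in M$ have algebraically independent initial forms. Consider $t\,\partial/\partial t$ and
the $\C$-derivations of $K_\nu$ acting on coefficients. All of them are homogeneous of degree $0$. By the
Jacobian criterion applied to the initial forms, there are $\delta_1,\dots,\delta_s$ among them with
$\det(\delta_if_j)\neq0$. On $K$ each $\delta_i$ is a combination of the $\partial/\partial x_l$. Thus
$df_1,\dots,df_s$ are independent linear forms on ${\mathcal D}$, and $s\leq c$. So $\gr M$ has
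transcendence degree at most $c$.

(2) The product over an orbit gives an invariant $f\in M\cap\m$ with $f\neq0$. By continuity
$\C((f))\subset M$. By (1) the completion of $M$ for a valuation is a field $\C((t))$, which is a finite
cyclic extension of $\C((f))$. Hence $M/\C((f))$ is cyclic.
\end{proof}

\subsection{Invariant valuations}
A field is {\it rationally connected} if it is the function field of a smooth projective rationally
connected complex variety, possibly a point. Its subfields containing $\C$ and its finitely generated
purely transcendental extensions have the same property.

\begin{lem}
\label{lem:val}
If the germ is klt, every finite subgroup $F\subset\Aut(A)$ fixes a valuation $\nu$ such that $K_\nu$
is rationally connected of transcendence degree $n-1$.
\end{lem}
\begin{proof}
For a smooth germ take the vanishing order. Suppose next that $F$ acts algebraically on $X$, fixing
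$x$. By averaging we make $\Delta$ invariant. Then there is an $F$-equivariant plt blow-up of $x$; see
\cite[Lemma 3.10]{Moraga}, which is based on \cite{Xu}. Its exceptional divisor is irreducible and log
Fano, hence rationally connected \cite{Zhang}. The associated valuation extends to $A$ with the same
graded ring.

We reduce to this case by approximation, in the spirit of \cite{HM}. Write $A=\C[[z]]/(f)$, where $f$ is
a vector of polynomials in $z=(z_1,\dots,z_e)$. There is also a surjection $\C[[y_1,\dots,y_e]]\to A$
that is equivariant for a linear action of $F$. The two presentations differ by a formal change of
coordinates $z=z(y)$. Thus there are matrices $T_g$ of power series with
\[ f(z(gy))=T_g(y)\,f(z(y)) \qquad (g\in F). \]
The ring $\C[y]$ is free of finite rank over a polynomial ring $\C[\theta]$ generated by homogeneous
invariants. Expanding the unknowns $z(y)$ and $T_g(y)$ in a basis turns these identities into a
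polynomial system over $\C[\theta]$ with a solution in $\C[[\theta]]$. By Artin approximation
\cite{Artin} there is a solution in algebraic power series with the same $1$-jet.

It defines an action of $F$ on the henselization of $(X,x)$, hence on an \'etale neighborhood, with the
same linear part as the given action. The two actions are conjugate in $\Aut(A)$. Indeed $\ker j^1$ is a
limit of successive extensions of complex vector spaces, and $H^1(F,\cdot)$ vanishes on those.
\end{proof}

\subsection{Classical results}
\label{sec:classical}
Let $\rho(r)$ and $\sigma(r)$ be the largest derived lengths of solvable, respectively completely
reducible solvable, linear groups of degree $r$ over any field. Let $\tau(k)$ be the largest derived
length of a solvable subgroup of $S_k$. From Newman's determination of these functions \cite{Newman} we
use the following facts.
\begin{itemize}
\item $\tau(1),\dots,\tau(9)$ are $0,1,2,3,3,3,3,4,5$, and $\tau(k)\leq k-1$ for all $k$.
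\item $\sigma(4)=5$, $\sigma(6)=\sigma(7)=6$ and $\sigma(8k)\leq8+\tau(k)$. Hence
$\sigma(r)\leq7+\lceil r/8\rceil$ for all $r$, and $\sigma(r)\leq r$ for $r\geq6$.
\item $\rho(2)=4$, $\rho(4)=6$, and $\rho(r)\leq2r-1$ for $r\neq2$.
\end{itemize}
In characteristic $0$, a solvable subgroup of $\PGL(2)$ has derived length at most $3$, with equality
only if it is isomorphic to $S_4$ (see \cite[section 2.1]{FH}). The group $\PGL(2,k)$ contains $S_4$ if
and only if $-1$ is a sum of two squares in $k$ \cite[Proposition 1.1]{Beauville}.

\section{Algebraic structure of the unipotent part}
\label{sec:unip}
Fix a solvable group $G\subset\Aut(A)$, and let $F$ and $G_F$ be as in Lemma \ref{lem:finite}. Let $\cN$ be
the group of ring automorphisms of $A$ that preserve $\C$ as a set and normalize $\overline G$. It
contains $\overline G$ and acts on $\fu$. Its elements that are not $\C$-linear are needed only for
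Theorem \ref{teo:fields}.

Let $\fb\neq\fu$ be an $\cN$-stable ideal with $\fb=\fu\cap K\fb$. Since $\fu/\fb$ is solvable, there are
$\cN$-stable ideals $\fa\supsetneq\fb$ with $[\fa,\fa]\subset\fb$. Choose one with $\dim_KK\fa$ minimal, and
replace $\fb$ by the ideal $\fu\cap K\fa$. Starting from $\fb=0$ and numbering from the top, we obtain
$\cN$-stable ideals
\[ \fu=\fu_0\supsetneq\fu_1\supsetneq\dots\supsetneq\fu_q=0, \qquad
\fu_i\subsetneq\fa_i\subset\fu_{i-1}, \]
with $K\fa_i=K\fu_{i-1}$, $[\fa_i,\fa_i]\subset\fu_i$ and $\fu_i=\fu\cap K\fu_i$. Each $\fu_i$ is closed,
because submodules of $A^n$ are closed. So $U_i=\exp\fu_i$ is a normal subgroup of $\overline G$.

\begin{defi}
Let $M_i$ be the field of first integrals of $\fu_i$. We put $c_i=n-\dim_KK\fu_i$ and, for $i\geq1$,
\[ r_i=c_i-c_{i-1}, \qquad V_i=\{Z\in K\fu_{i-1}/K\fu_i : [\fa_i,Z]=0\}. \]
\end{defi}

Choose $X_1,\dots,X_{r_i}\in\fa_i$ that form a basis of $K\fu_{i-1}/K\fu_i$. For $Y\in\fa_i$ we have
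$[Y,\sum a_kX_k]\equiv\sum Y(a_k)X_k$. Hence $V_i$ is the $M_{i-1}$-vector space with basis
$X_1,\dots,X_{r_i}$. The group $\cN$ acts on it semilinearly.

Let $Z\in\fu_{i-1}$. If $a/b\in M_{i-1}$ with $a,b\in A$, then $bZ^j(a)=aZ^j(b)$ for all $j$, so $\exp Z$
fixes $a/b$. Thus $\ad Z$ and $\exp Z$ act linearly on $V_i$. Since $\fu_i$ is closed, the exponential and
logarithmic series give
\begin{equation}
\label{eq:transl}
\exp Z \text{ acts trivially on } V_i \iff [Z,\fa_i]\subset\fu_i \iff Z+K\fu_i\in V_i.
\end{equation}

\begin{lem}
\label{lem:trivial}
If $M_{i-1}\cap\m=0$, then $U_{i-1}$ acts trivially on $V_i$.
\end{lem}
\begin{proof}
Let $Z\in\fu_{i-1}$, and let $B$ be the matrix of $\ad Z$ on $V_i$. The columns of $B^j$ are the
coordinates of the $(\ad Z)^jX_k$. These are derivations of $A$ that tend to $0$ as $j\to\infty$. The
coordinates extend to $K$-linear forms on ${\mathcal D}$. So there is $a\in A\setminus\{0\}$ such that the
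matrices $aB^j$ have entries in $A$ and tend to $0$.

Hence $A[B]$ is a finite $A$-module, and $B$ is integral over $A$. By normality
$\tr B^j\in A\cap M_{i-1}=\C$. Since $a\tr B^j\to0$, these traces vanish for large $j$, and $B$ is
nilpotent.

A set of nilpotent matrices closed under brackets is simultaneously strictly triangularizable
\cite[chapter II, section 2]{Jacobson}. So $[\fu_{i-1},V_i]$ spans a proper subspace of $V_i$. The
$\cN$-stable ideal $\fa'=[\fu_{i-1},\fa_i]+\fu_i\subset\fa_i$ therefore satisfies
$\dim K\fa'<\dim K\fa_i$. By minimality $\fa'=\fu_i$, and we apply (\ref{eq:transl}).
\end{proof}

\begin{defi}
Let $\lambda_i$ and $\mu_i$ be the derived lengths of the groups induced by $F$ on $V_i$ and on $M_i$
respectively. Let $t_i$ be the least $t\geq0$ such that $G_F^{(t)}\cap U\subset U_i$.
\end{defi}

We have $G_F^{(t)}=F^{(t)}\ltimes(G_F^{(t)}\cap U)$. Moreover $t_0=0$, $c_q=n$, $\mu_q=\ell(F)$ and
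\begin{equation}
\label{eq:length}
\ell(G)=\max(t_q,\mu_q).
\end{equation}

\begin{pro}
\label{pro:rec}
For $1\leq i\leq q$ we have
\begin{align}
t_i&\leq\max(t_{i-1},\lambda_i)+1 &&\text{if } M_{i-1}\cap\m=0, \label{eq:rec1}\\
t_i&\leq\max(t_{i-1},\mu_{i-1},1)+2r_i &&\text{in all cases.} \label{eq:rec2}
\end{align}
\end{pro}
\begin{proof}
Suppose that $t\geq t_{i-1}$ and that $G_F^{(t)}$ acts trivially on $V_i$. Let
$\exp Z\in G_F^{(t)}\cap U$. By (\ref{eq:transl}) the class of $Z$ lies in $V_i$. Hence
$gZg^{-1}-Z\in\fu_i$ for all $g\in G_F^{(t)}$. So $G_F^{(t)}\cap U$ is central in $G_F^{(t)}$ modulo $U_i$.
This gives $G_F^{(t+1)}\subset F^{(t+1)}U_i$, and $t_i\leq t+1$. Now (\ref{eq:rec1}) follows from Lemma
\ref{lem:trivial}.

For (\ref{eq:rec2}) put $N=G_F^{(t)}$ with $t=\max(t_{i-1},\mu_{i-1},1)$. This group acts
$M_{i-1}$-linearly on $V_i$. It suffices to show that its image has derived length at most $2r_i-1$. By
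section \ref{sec:classical} this can fail only if $r_i=2$ and the image of $N$ in $\PGL(V_i)$ is $S_4$. In
that case conjugation defines a homomorphism $G_F\to\Aut(S_4)=S_4$ that maps $N$ onto $S_4$. This is
impossible, since $N\subset G_F^{(1)}$ maps into the alternating group.
\end{proof}

\begin{cor}
\label{cor:normal}
The inequality in Theorem \ref{teo:normal} holds. If $G$ is unipotent, then $\ell(G)\leq2n-1$.
\end{cor}
\begin{proof}
Put $\beta(0)=0$, $\beta(1)=2$ and $\beta(c)=\max(2c,2c+d-3)$ for $c\geq2$. We have
$\lambda_i,\mu_i\leq d$. We prove $t_i\leq\beta(c_i)$ by induction.

If $M_{i-1}\cap\m=0$ we use (\ref{eq:rec1}). It is enough to see that $\lambda_i+1\leq\beta(c_i)$. This is
clear for $c_i\geq2$. For $c_i=1$ the space $V_i$ is a complex line by Lemma \ref{lem:trdeg}, so
$\lambda_i\leq1$. If $M_{i-1}\cap\m\neq0$, then $c_{i-1}\geq1$ and $\mu_{i-1}\leq\beta(c_{i-1})$ by Lemma
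\ref{lem:trdeg}, and we use (\ref{eq:rec2}). Now (\ref{eq:length}) gives $\ell(G)\leq\beta(n)$.

If $G$ is unipotent, then $F$ is trivial. We get $t_1\leq2c_1-1$ from (\ref{eq:rec1}) if $c_0=0$, and from
(\ref{eq:rec2}) if $c_0\geq1$. Then (\ref{eq:rec2}) gives $t_i\leq2c_i-1$ for all $i\geq1$.
\end{proof}

\section{Finite groups}
\label{sec:finite}
\begin{defi}
Let $\cC_m$ be the class of finite groups that act faithfully, by graded $\C$-algebra automorphisms, on
a ring $L[t,t^{-1}]$ with $L$ rationally connected of transcendence degree at most $m$.
\end{defi}

The kernel of the action on $L$ multiplies $t$ by roots of unity, so it is cyclic and central. The class
$\cC_m$ is closed under subgroups. It is also closed under quotients: if $N$ is normal in $F$, the ring of
$N$-invariants has the form $L^N[t',t'^{-1}]$, and $F/N$ acts faithfully on it by Galois theory. This
section proves the following bound.

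\begin{pro}
\label{pro:finite}
A solvable group in $\cC_m$ has derived length at most $2m+1$ if $m\neq1$, and at most $4$ if $m=1$.
\end{pro}

\subsection{Constraints on $p$-groups}
Fix a prime $p$ and put $b=\lfloor m/(p-1)\rfloor$. Koll\'ar and Zhuang prove that an abelian $p$-group
acting on a smooth projective rationally connected variety of dimension at most $m$ has a subgroup of
index at most $p^b$ with a fixed point \cite[section 3]{KZ}. If the action is faithful, this subgroup has
rank at most $m$. In particular $({\mathbb Z}/2)^5$ does not act faithfully on a rational curve or surface.

\begin{lem}
\label{lem:rank}
Let $B$ be an abelian normal $p$-subgroup of $F\in\cC_m$. Let $d_1,\dots,d_k$ be the dimensions of some of
the non-central factors in a composition series of the $F$-module $B$. Then $\sum(d_j-m)\leq b$. If $B$
is elementary, then $\sum d_j\leq m+b$.
\end{lem}
\begin{proof}
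The image of $B$ in $\Aut(L)$ has the same non-central factors. It has a subgroup of rank at most $m$ and
index at most $p^b$. That subgroup induces a subspace of dimension at most $m$ in each factor, and it has
order at most $p^m$ if $B$ is elementary.
\end{proof}

The next lemma is a variant of the same method for non-abelian groups. Related results for varieties
with a Chern number prime to $p$ are in \cite{Haution2}.

\begin{lem}
\label{lem:degree}
Let $P\in\cC_m$ be a $p$-group and $z$ a central element of order $p$. Then $z$ acts non-trivially in some
irreducible complex representation of $P$ of degree at most $p^b$. Moreover $\ell(P)\leq b+1$.
\end{lem}
\begin{proof}
In $L$ or in $Lt$ the element $z$ has an eigenvalue $\zeta\neq1$. The eigenspace is a $P$-stable line over
$L^z$. Let $W$ be a smooth projective model of $L^z$ on which $P$ acts, and $w=\dim W\leq m$. A non-zero
orbit in the eigenspace generates a $P$-equivariant coherent sheaf ${\mathcal L}$ of rank one on $W$, on which
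$z$ acts by $\zeta$.

In equivariant $K$-theory let $\gamma_i=\gamma^i([T_W]-w)$. Its Chern character is $c_i(W)$ plus terms of
higher degree. If $i_1+\dots+i_s=w$, the Riemann--Roch theorem gives
\[ \chi(W,\gamma_{i_1}\cdots\gamma_{i_s}\cdot[{\mathcal L}])=c_{i_1}\cdots c_{i_s}[W]. \]
The left side is the dimension of a virtual representation of $P$ on which $z$ acts by $\zeta$. So the least
degree $p^k$ of an irreducible representation with this property divides all Chern numbers of $W$. We
have $\chi({\mathcal O}_W)=1$, and the $p$-part of the denominator of the $w$th Todd polynomial is
$p^{\lfloor w/(p-1)\rfloor}$ \cite[Lemma 1.7.3]{Hirzebruch}. Hence $k\leq b$.

The representation is monomial, and $p$-subgroups of $S_{p^k}$ have derived length at most $k$. So its
image has derived length at most $b+1$. Taking $z$ in the last non-trivial derived subgroup proves the
final claim.
\end{proof}

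\subsection{Linear groups over the field with two elements}
The group $\GamU$ of semilinear isometries of the hermitian space ${\mathbb F}_4^3={\mathbb F}_2^6$ is
$E\rtimes\GL(2,3)$, where $E$ is extraspecial of order $27$ and acts irreducibly. It has two orbits of
non-zero vectors, of sizes $27$ and $36$, and the module is self-dual. The subgroup $E\rtimes\SL(2,3)$ has
third derived group $E$, hence derived length $5$.

\begin{lem}
\label{lem:f2}
Let $H\subset\GL(r,2)$ be irreducible and solvable, with $h=\ell(H)\geq4$ and $r\leq2h-2$. Then $(r,h)$ is
one of
\[ (6,4),\quad(6,5),\quad(6,6),\quad(8,5),\quad(12,7). \]
If $r=6$ and $h\geq5$, then $H^{(3)}$ is irreducible. If $r=h=6$, then $H$ is conjugate to $\GamU$.
\end{lem}
\begin{proof}
From $h\leq7+\lceil r/8\rceil$ we get $r\leq18$. The group $H$ lies in $H_1\wr S_k$, where $r=kr_1$ and $H_1$
is a primitive maximal solvable subgroup of $\GL(r_1,2)$. Permutation modules of dimension greater than
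one are reducible, so $r_1\geq2$.

By Suprunenko's structure theorem \cite[chapter V]{Suprunenko}, $r_1=fw$, where every prime factor of
$w=\prod p_j^{a_j}$ divides $2^f-1$. Moreover $H_1$ has a normal series whose factors are, from the bottom,
a cyclic group of order $2^f-1$, an abelian group of order $w^2$, a subgroup of
$\prod\mathrm{Sp}(2a_j,p_j)$, and a cyclic group. As $r_1\leq18$, we have $w\in\{1,3,9\}$.

If $w=9$, then $r=r_1=18$ and $h\leq3+\rho(4)=9$, contrary to $r\leq2h-2$. If $w=1$, then
$2k\leq r\leq2h-2\leq2\tau(k)+2$. This forces $k\leq4$, $r=2k$ and $h=k+1$, which gives $(6,4)$ and $(8,5)$.
If $w=3$, then $6$ divides $r_1$ and $h\leq6+\tau(k)\leq5+k$. Thus $6k\leq r\leq8+2k$. Either
$(r,h)=(12,7)$, or $r=6$ and $H_1=\GamU$.

Suppose that $r=6$ and $h\geq5$. The image of $H$ in $\GL(2,3)$ has derived length at least $3$, so it contains
$\SL(2,3)$. Hence either $E\subset H$ or $H\cap E$ is central in $E$. In the second case a subgroup of index at
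most $2$ in $H$ is a central extension of $\SL(2,3)$ by a group of order $1$ or $3$. Such a group has derived
length $3$, a contradiction. So $H\supset E\rtimes\SL(2,3)$, and the last two claims follow.
\end{proof}

One case is not excluded by Lemmas \ref{lem:rank} and \ref{lem:degree}. We treat it with the equivariant
minimal model program.

\begin{lem}
\label{lem:threefold}
Let $F$ be a finite group with a normal subgroup $V\simeq{\mathbb F}_2^6$ on which it induces $\GamU$. Then
$F$ does not act faithfully on a rationally connected threefold.
\end{lem}
\begin{proof}
The orbits of non-trivial characters of $V$ have at least $27$ elements. Hence
\begin{enumerate}
\item[$(*)$] $V$ acts trivially in every complex representation of $F$ of dimension at most $26$, and on every
$F$-set with at most $26$ elements.
\end{enumerate}
If the lemma fails, $F$ acts faithfully on a terminal rationally connected threefold $Y$ with an equivariant
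Mori fibration. The group $V$ has no fixed point in $Y$. Otherwise Lemma \ref{lem:val} gives $V\in\cC_2$, and
a quotient of $V$ of rank at least $5$ acts faithfully on a rational surface.

Next, $VF^{(2)}$ preserves no fibration of $Y$ whose base and general fiber are rational of positive
dimension. Indeed $F^{(2)}$ is irreducible on $V$, so $V$ would act faithfully on the base or on the general
fiber. Therefore $Y$ is Fano, and its group of invariant Weil divisor classes has rank one.

The Riemann--Roch formula $24=-K_Y\cdot c_2+\sum(r_j-1/r_j)$ of \cite{Reid} and the inequality
$-K_Y\cdot c_2\geq0$ of \cite{KMMT} show that $Y$ has at most $16$ non-Gorenstein points. By $(*)$ they are
fixed by $V$, so there are none. Thus $h^0(-K_Y)=(-K_Y)^3/2+3$.

Suppose that $(-K_Y)^3<48$. Then $V$ acts trivially on $H^0(-K_Y)$ by $(*)$. The base locus of $|-K_Y|$ is
empty, a point or a smooth rational curve \cite{Shin}. In the last two cases the minimal normal subgroup $V$
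would fix it pointwise. So $|-K_Y|$ defines a finite morphism that factors through $Y/V$. This gives
$(-K_Y)^3\geq64$, a contradiction.

Suppose that $(-K_Y)^3\geq48$. The variety $Y$ has a Fano smoothing $Y'$ \cite{Namikawa}, with the same Picard
lattice, canonical class and nef cone \cite[6.1--6.4]{Prokhorov}. If the Picard rank is one, the
classification shows that $Y'$ has index at least $3$. So does $Y$, which is then $\PP^3$ or a quadric in
$\PP^4$ \cite{IP}. The adjoint representation of $\PGL(4,\C)$ or $\PGL(5,\C)$ contradicts $(*)$.

If the Picard rank is larger, \cite[Theorem 1.2]{Prokhorov} shows that $Y'$ is $(\PP^1)^3$ or a divisor of
bidegree $(1,1)$ in $\PP^2\times\PP^2$. The nef cone has at most three extremal rays, so $VF^{(2)}$ fixes each
of them. A generator of such a ray is not big. By the base point free theorem it defines a fibration of $Y$
of the kind excluded above.
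\end{proof}

\subsection{Proof of Proposition \ref{pro:finite}}
For $m=0,1,2$ a finite solvable subgroup of $\Aut(L)$ has derived length at most $0,3,4$ respectively. The
last bound is \cite[Theorem 2]{FH}. This settles $m\leq2$.

Let $m\geq3$, and let $F$ be a counterexample of least order. Every non-trivial normal subgroup contains
$F^{(2m+1)}$. So $F$ has a unique minimal normal subgroup, which is a $p$-group. Let $P$ be the largest normal
$p$-subgroup of $F$, and put $H=F/P$ and $h=\ell(H)$. By the Hall--Higman lemma, $H$ acts faithfully on the sum
of the composition factors of the Frattini quotient of $P$. Lemmas \ref{lem:rank} and \ref{lem:degree} give
\[ 2m+1-b\leq h\leq\sigma(m+b). \]
For odd $p$ this implies $\lceil3m/2\rceil<\sigma(\lfloor3m/2\rfloor)$, which is false by section
\ref{sec:classical}. Hence $p=2$, $b=m$ and $h\geq m+1$.

\smallskip
\noindent{\it Step 1: a filtration.}
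The abelian normal subgroup $H^{(h-1)}$ has odd order. Lift it to a subgroup $D\subset F$ of the same order. Let
$N$ be the normalizer of $D$, let $C$ be its centralizer in $P$, and put $Q=[P,D]$. Coprime action and the
Frattini argument give $Q=[Q,D]$, $P=QC$ and $F=QN$, with $Q$ normal in $F$. Since $D$ is not normal, $N$ is
proper, so $N^{(2m+1)}=1$.

Put $Q_1=Q$ and $Q_{j+1}=[Q_j,P]$. If $P=P_1\supset P_2\supset\cdots$ is the lower central series, then
$Q_j\subset P_j$, $[Q_i,P_j]\subset Q_{i+j}$ and $N^{(h+s)}\subset P_{2^s}$. By induction on $s$,
\begin{equation}
\label{eq:Q}
F^{(h+s)}\subset Q_{2^s}N^{(h+s)}.
\end{equation}

Call a chief factor of $F$ inside $P$ {\it active} if $D$ acts non-trivially on it. Such factors exist. On each
of them $H$ induces a group of derived length $h$, and the dimension $r$ satisfies $r\leq2m\leq2h-2$. By Lemma
\ref{lem:f2} the possibilities are
\begin{equation}
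\label{eq:table}
\begin{array}{c|c|c|c|c}
m&3&4&5&6\\ \hline
(r,h)&(6,4),(6,5),(6,6)&(6,5),(6,6),(8,5)&(6,6)&(12,7)
\end{array}
\end{equation}
In every case $r>m$. Moreover either $r=2m$, or else $r=6$, $h\geq5$ and $m\leq5$.

Each layer $\Lambda_j=Q_j/Q_{j+1}$ is an $H$-module, written additively. It splits as
$\Lambda_j^0\oplus\Lambda_j^*$, where $\Lambda_j^0$ is fixed by $D$ and all composition factors of $\Lambda_j^*$ are
active. We have $\Lambda_1=\Lambda_1^*$.

\smallskip
\noindent{\it Step 2: $\Lambda_j^0=0$ for all $j\geq3$.}
Otherwise let $j\geq3$ be minimal with $\Lambda_j^0\neq0$. We have
$\Lambda_j=[\Lambda_{j-1},\Lambda_1]+[\Lambda_{j-1},C]$, and commutation with an element of $C$ is $D$-equivariant.
So the fixed part of the second summand is $[\Lambda_{j-1}^0,C]$. It vanishes if $j\geq4$. If $j=3$ it lies in the
first summand, because $\Lambda_2^0\subset[\Lambda_1,\Lambda_1]$ and $[[Q,Q],C]\subset[Q_2,Q]$ by the three subgroups
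lemma. Also $[\Lambda_{j-1}^0,\Lambda_1]\subset\Lambda_j^*$. Hence $[\Lambda_{j-1}^*,\Lambda_1]$ projects onto
$\Lambda_j^0$.

Let $T$ be an irreducible quotient of $\Lambda_j^0$, and put $V=\Lambda_{j-1}^*/2\Lambda_{j-1}^*$. The values of the
commutator pairing $V\times\Lambda_1\to T$ generate $T$. The group $Q_{j-1}/Q_{j+1}$ is abelian, and its splitting
under $D$ is $N$-stable. So $V\oplus T$ is a normal subgroup of a quotient of $Q_{j-1}N\in\cC_m$. Since $N$ maps onto
$H$, Lemma \ref{lem:rank} shows that $V$ is irreducible, of dimension $r$ say, and that either $T$ is a trivial
module or $\dim T\leq2m-r$.

If $r=2m$, then $H$ acts trivially on $T$ and irreducibly on $V$. Otherwise $r=6$, $h\geq5$ and $\dim T\leq4$, and
$H^{(3)}$ has these two properties by Lemma \ref{lem:f2}. In both cases, for every non-trivial character $\xi$ of
$T$, the non-zero invariant pairing $\xi([\cdot,\cdot])$ on $V\times\Lambda_1$ has trivial kernel in $V$. So it has
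rank $r$.

Let $\widetilde Q$ be the quotient of $Q$ by the kernel of $Q_j\to T$. The subgroup $T$ is central in $\widetilde Q$. By
Lemma \ref{lem:degree}, $\widetilde Q$ has an irreducible representation of degree at most $2^m$ in which $T$ acts by
some $\xi\neq1$. The image of $Q_{j-1}$ in $\widetilde Q$ is abelian and normal. Let $\theta$ be one of its characters
that occurs in the representation. The conjugates $v\mapsto\theta(v)\xi([v,y])$, $y\in\widetilde Q$, all occur, and at
least $2^r$ of them are distinct. This contradicts $r>m$.

\smallskip
\noindent{\it Step 3: conclusion.}
By Lemma \ref{lem:rank} and (\ref{eq:table}), the abelian group $Q_j/Q_{2j}$ has at most $\kappa$ active factors, where
$\kappa=1,2,5,1$ for $m=3,4,5,6$. Take $j=\max(3,\kappa+1)$. By Step 2, one of the layers
$\Lambda_j,\dots,\Lambda_{j+\kappa}$ vanishes, so $Q_{j+\kappa}=1$. Thus
\[ Q_4=1 \ \ (m=3,6), \qquad Q_5=1 \ \ (m=4), \qquad Q_{11}=1 \ \ (m=5). \]
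Now (\ref{eq:Q}) with $s=2m+1-h$ gives $F^{(2m+1)}=1$ in every case of (\ref{eq:table}) except $m=3$, $h=6$.

In that case pass to a quotient of $F$ in which an active factor $V$ is a normal subgroup. This quotient lies in
$\cC_3$ and induces $\GamU$ on $V$. The kernel of its action on the field $L$ is central, so it meets $V$ trivially.
As $V$ has rank $6$, the field has transcendence degree $3$. This contradicts Lemma \ref{lem:threefold}. \qed

\section{Soluble lengths of groups on klt germs}
\label{sec:upper}
We return to the notation of section \ref{sec:unip} and assume that the germ is klt. Fix an $F$-invariant
valuation $\nu$ as in Lemma \ref{lem:val}. For a smooth germ we take the vanishing order.

\subsection{The upper bounds in the Main Theorem}
\begin{defi}
An index $i$ is {\it exceptional} if $\lambda_i=4$ and one of the following holds:
\begin{enumerate}
\item[(I)] $c_{i-1}=0$ and $r_i=2$, so that $i=1$ and $M_0=\C$;
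\item[(II)] $c_{i-1}=r_i=1$, the valuation is trivial on $M_{i-1}$, and $M_{i-1}\simeq\C(z)$.
\end{enumerate}
\end{defi}

\begin{lem}
\label{lem:lambda}
If $M_i\cap\m\neq0$, then $c_i\geq1$ and $\mu_i\leq2c_i$. If $i$ is not exceptional, then $\lambda_i\leq2c_i-1$.
\end{lem}
\begin{proof}
An element of $F$ that acts non-trivially on $M_i$ has an eigenvector with eigenvalue different from $1$. Its
initial form is such an eigenvector in $\gr M_i$. So $F$ induces the same group on $M_i$ and on $\gr M_i$. If
$M_i\cap\m\neq0$, this group lies in $\cC_{c_i-1}$ by Lemma \ref{lem:trdeg}. The first claim follows from
Proposition \ref{pro:finite}.

Put $M=M_{i-1}$ and $e=\trdeg M_\nu\leq c_{i-1}$. The $F$-orbit of a basis of $V_i$ generates a lattice over the
valuation ring of $M$. Its reduction $\widetilde V$ is an $r_i$-dimensional space over $M_\nu$. Suppose that $g\in F$
acts trivially on $\gr M$ and on $\widetilde V$. Then $g$ is $M$-linear on $V_i$. Every eigenvector can be scaled so
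as to have non-zero reduction, so $g$ acts trivially on $V_i$.

Put $m=e+r_i-1\leq c_i-1$. The group induced by $F$ on $\gr M$ lies in $\cC_e\subset\cC_m$. The group induced on
$\widetilde V$ also lies in $\cC_m$, through its action on the homogeneous fractions of the symmetric algebra of
$\widetilde V$. By Proposition \ref{pro:finite}, $\lambda_i\geq2c_i$ forces $m=1$, $c_i=2$ and $\lambda_i=4$. Then
$e=c_{i-1}$, so $\nu$ is trivial on $M$ by Lemma \ref{lem:trdeg}. Hence $M\simeq M_\nu$ is $\C$ or $\C(z)$, and $i$ is
exceptional.
\end{proof}

\begin{pro}
\label{pro:upper}
We have $\ell(G)\leq2n+1$. If equality holds, then there is an exceptional index, $n\geq2$, the group $j^1G$ maps
onto $S_4$, and $F$ has an octahedral representation.
\end{pro}
\begin{proof}
Let $\epsilon=1$ if there is an exceptional index and $\epsilon=0$ otherwise. Then $\lambda_i\leq2c_i-1+\epsilon$ for
all $i$. By induction $t_i\leq2c_i+\epsilon$: use (\ref{eq:rec1}) if $M_{i-1}\cap\m=0$, and otherwise use
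(\ref{eq:rec2}) with Lemma \ref{lem:lambda}. Since $M_q=K$, that lemma also gives $\mu_q\leq2n$. By
(\ref{eq:length}), $\ell(G)\leq2n+\epsilon$.

Let $i$ be exceptional, so that $n\geq c_i=2$. The action on $\PP(V_1)$ in case (I), or on $M_{i-1}$ in case (II),
defines a homomorphism
\[ \Theta:\overline G\to\PGL(2,\C). \]
The group $F_1$ induced by $F$ on $V_i$ has derived length $4$. It is a central extension of $\Theta(F)$ by a group
$Z$ of roots of unity. Hence $\Theta(F)=\Theta(\overline G)\simeq S_4$. The groups $U$ and $R^0$ are divisible, so
$\Theta$ factors through $R/R^0$, which is a quotient of $j^1G$. Thus $j^1G$ maps onto $S_4$.

Finally $F_1$ embeds in $(F_1\times\C^*)/Z$. This central extension of $S_4$ by $\C^*$ is not split, since it has
derived length $4$. As $H^2(S_4,\C^*)={\mathbb Z}/2$, it is isomorphic to the preimage of $S_4$ in $\GL(2,\C)$. This
gives an octahedral representation of $F$.
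\end{proof}

This proves part (1) of the Main Theorem. Together with Lemma \ref{lem:finite} and Corollary \ref{cor:normal}, it
proves all the upper bounds in part (2).

\subsection{The upper bounds in Theorem \ref{teo:fields}}
Let $G$ be a solvable subgroup of $\Aut_kk[[x_1,\dots,x_n]]$. It has a finitely generated subgroup of the same derived
length. So we may assume that $k$ is countable, and embed it in $\C$. By Proposition \ref{pro:upper} and section
\ref{sec:classical}, it suffices to show that $\PGL(2,k)$ contains $S_4$ when there is an exceptional index.

The group $\Gamma=\Aut(\C/k)$ acts on the coefficients of $A=\C[[x_1,\dots,x_n]]$ and commutes with $G$. Hence
$\Gamma\subset\cN$. Its fixed field in $\C$ is $k$, so every $\Gamma$-stable subspace of a space $\C^s$ is defined over $k$.

In case (I), Lemma \ref{lem:trivial} and (\ref{eq:transl}) give $V_1=\fu/\fu_1$. Since $\fu_1$ is closed and of finite
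codimension, $V_1=j^l\fu/j^l\fu_1$ for large $l$. Both spaces of jets are defined over $k$. So the representation of $G$
on $V_1$ is defined over $k$.

In case (II), taking initial forms identifies $M_{i-1}$ with a field $\C(f_1/f_2)$, where $f_1,f_2$ are coprime
homogeneous polynomials of the same degree. This field is stable under $\Gamma$ and $j^1G$. Its generators differ by
M\"obius transformations, so it determines the plane spanned by $f_1$ and $f_2$. This plane is therefore defined over
$k$ and stable under $j^1G\subset\GL(n,k)$.

In both cases $\Theta(G)\simeq S_4$ embeds in $\PGL(2,k)$. \qed

\section{Examples}
\label{sec:examples}
The examples in \cite[section 8]{Ribon} start from multiples of the radial vector field and add variables on which
the group acts by affine maps. We carry this out in the presence of singularities and of a prescribed finite group.
Let $A$ be the completion of a finitely generated graded domain $S=\bigoplus_{d\geq0}S_d$ with $S_0=\C$.

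\begin{pro}
\label{pro:example}
Let $F$ be a finite solvable group of graded automorphisms of $S$. Let $W\subset S_d$, $d>0$, be an irreducible
$F$-module on which $F$ induces a group of derived length $\lambda$. Put $c=\trdeg\C(W)$. Then there is a solvable
group $G$ of germs of biholomorphisms of $\operatorname{Spec}S$ at the vertex with $j^1G=j^1F$ and
\[ \ell(G)\geq\lambda+1+2(n-c). \]
\end{pro}
\begin{proof}
Let $\cE$ be the Euler derivation of $S$. Choose $F$-invariant homogeneous fractions $u_{c+1},\dots,u_n$ of degree $0$
that form a transcendence basis of the fraction field of $S$ over $\C(W)$. Let $\partial_{c+1},\dots,\partial_n$ be the
dual derivations over $\C(W)$. They commute with each other, with $\cE$ and with $F$.

Choose a non-zero homogeneous invariant $f$ with $fu_j\in S$ and $f\partial_j(S)\subset S$ for all $j$. We take its degree
larger than the degrees of a set of generators of $S$. Replace $W$ by $fW$, and $d$ by $d+\deg f$. This does not change
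$c$ or $\lambda$, and it replaces $\partial_j$ by $\partial_j-\frac{\partial_j(f)}{d\cdot f}\,\cE$. Now $Wu_j\subset S$ and
$W^2\partial_j(S)\subset S$. Define
\[ I_j=W^3\cdot\C[W,Wu_{c+1},\dots,Wu_{j-1}], \qquad
\fn=W\cE+\sum_{j=c+1}^n(I_j\partial_j+I_ju_j\partial_j). \]
The space $\fn$ is $F$-stable. It consists of derivations of $S$ that raise degrees by at least $d$, so their linear
parts vanish.

The space $W\cE$ is an abelian Lie algebra. The $j$th summand is a metabelian Lie algebra, with
$[a\partial_j,a'u_j\partial_j]=aa'\partial_j$. If $Z$ lies in an earlier summand, then $Z(I_j)\subset I_j$ and
\begin{equation}
\label{eq:bracket}
[Z,a\partial_j]=Z(a)\partial_j, \qquad [Z,au_j\partial_j]=Z(a)u_j\partial_j.
\end{equation}
So $\fn$ is a solvable Lie algebra. The group $G$ generated by $F$ and $\exp\fn$ is solvable and convergent, and
$j^1G=j^1F$.

Let $\fh_t$ be the set of $Y\in\fn$ such that $j^kY$ is in the Lie algebra of $G_k^{(t)}$ for all $k$. These spaces
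decrease from $\fh_0=\fn$, and $\fh_t\neq0$ implies $\ell(G)>t$. The space $\fh_{t+1}$ contains $[\fh_t,\fh_t]$, and it
contains $gYg^{-1}-Y$ for $g\in F^{(t)}$ and $Y\in\fh_t$. Since $W$ is irreducible, we obtain $W\cE\subset\fh_\lambda$.

Fix $w\in W\setminus\{0\}$ and $c\leq j<n$. Suppose that $\fh_t$ contains $Z=w\cE$ if $j=c$, or a non-zero
$Z\in I_j\partial_j$ if $j>c$. Take $a=w^3$ in the first case and $a=w^3(wu_j)^{t+1}$ in the second. Then $a\in I_{j+1}$
and $a'=Z^{t+1}(a)\neq0$. Applying (\ref{eq:bracket}) $t+1$ times shows that $a'\partial_{j+1}$ and
$a'u_{j+1}\partial_{j+1}$ lie in $\fh_{t+1}$. Their bracket $(a')^2\partial_{j+1}$ lies in $\fh_{t+2}$. By induction
$\fh_{\lambda+2(n-c)}\neq0$.
\end{proof}

Every irreducible representation of $F$ occurs as some $W$. Indeed it occurs in the fraction field of $S$ by the normal
basis theorem. We then clear denominators with an invariant that vanishes at the vertex and take a homogeneous component
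of positive degree.

\begin{proof}[End of the proof of the Main Theorem]
We first choose a grading that $F$ preserves. The pro-algebraic group $\Aut(A)$ has a reductive Levi subgroup that
contains a conjugate of every reductive subgroup \cite{HochMos}. After conjugating the grading, we may assume that one
Levi subgroup $\mathcal R$ contains both $F$ and the one-parameter group $\gamma:\C^*\to\Aut(A)$ of the grading. The group
$\mathcal R$ embeds in $\GL(\m/\m^2)$.

Take a maximal torus of $\mathcal R$ that contains $\gamma$. The product of the finitely many conjugates of $\gamma$ under
the normalizer of this torus is central in $\mathcal R$, and it has positive weights on $\m/\m^2$. Its eigenvectors span a
graded ring with completion $A$, on which $F$ acts by graded automorphisms.

Apply Proposition \ref{pro:example} to the trivial representation, to a non-trivial character, or to an octahedral
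representation. The pair $(\lambda,c)$ is $(0,1)$, $(1,1)$ or $(4,2)$, which gives the lower bounds $2n-1$, $2n$ and $2n+1$.
Every non-trivial finite solvable group has a non-trivial character. Finally the image of $\gamma$ has non-trivial finite
subgroups, so $\psi(X,x)\geq2n$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{teo:normal}]
Let $F$ be a finite group of derived length $d\geq1$. It acts faithfully on a smooth projective curve of genus at least
$2$, hence on its canonical ring $S'$. This ring is normal of dimension $2$. Put $S=S'[y_3,\dots,y_n]$, where the $y_j$ are
invariant of degree $1$.

Take $W\subset S'$ irreducible with $\lambda=d$. Then $c\leq2$, and Proposition \ref{pro:example} gives $\ell(G)\geq2n+d-3$.
Taking a non-trivial character instead gives $\ell(G)\geq2n$. In both cases $G/G_u\simeq F$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{teo:fields}]
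Here Rib\'on's examples suffice. Let $H$ be a non-trivial solvable group in $n$ variables. By
\cite[Proposition 8.2]{Ribon}, the maps
\[ (x,y)\mapsto(\phi(x),\,a(x)y+b(x)), \qquad \phi\in H,\quad a(0)\neq0,\quad b(0)=0, \]
form a group of derived length $\ell(H)+2$ in $n+1$ variables. The proof uses only commutator identities and the logarithm
of series with constant term $1$. So it applies to formal series over $k$ and to real analytic germs. Starting from the
group of maps $x\mapsto\alpha x/(1+\beta x)$, of derived length $2$, we reach $2n$ in all cases.

Suppose that $-1$ is a sum of two squares in $k$. Let $L\subset\GL(2,k)$ be the preimage of a copy of $S_4$. Lifts of
distinct involutions in its normal Klein subgroup anticommute, so $L^{(3)}=\{\pm Id\}$. The group $L$ normalizes the
abelian group $T$ of maps
\[ (x_1,x_2)\mapsto\frac{(x_1,x_2)}{1-\alpha x_1-\beta x_2}, \qquad \alpha,\beta\in k, \]
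and $-Id$ acts on $T$ by inversion. As in \cite[Proposition 8.1]{Ribon}, we get $(L\ltimes T)^{(4)}=T$. So $L\ltimes T$ has
derived length $5$, and adding variables gives $2n+1$ for every $n\geq2$.
\end{proof}

\end{document}
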